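\documentclass{JHEP3}

\usepackage{amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\De{\Delta}
\def\map{\rightarrow}
\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\li{\langle}
\def\ri{\rangle}
\def\ti{\tilde}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\Hi{{\cal H}}
\def\CC{\mathbb{C}}
\def\pf{\noindent{\it Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Kramers--Wannier Duality And The\\ Classification Of Squeezing Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{
\v Severa showed that a 3d topological field theory with two-coloured boundary and the squeezing property produces a finite quantum group, and conjectured that this is a 1--1 correspondence. We determine the exact correspondence. The quantum group fixes the TFT up to an Euler-characteristic term and a direct summand that admits no coloured boundary. With these two removed, the conjecture is true.

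The proof works in every dimension and does not assume that the TFT is extended. It classifies all squeezing TFTs concentrated in a single degree. Besides the 3d theories of quantum groups there are only finite gauge theories, their duals, and abelian higher gauge theories. In particular, the electric--magnetic case $4=2+2$ is always abelian.}

\begin{document}

\section{Introduction: KW duality as a classification problem}

Kramers--Wannier (KW) duality can be read off a topological field theory whose boundary is painted in two colours. This point of view is due to \v Severa \cite{Sev}. He isolated the property behind the duality, called squeezing, and showed that a 3d TFT with this property produces a finite quantum group (a finite-dimensional Hopf $C^*$-algebra). He conjectured that the construction is a bijection. He also asked what replaces quantum groups in higher dimensions, especially in the case $4=2+2$ of S-duality. Here we settle the conjecture, as the lowest case of a classification valid in all dimensions.

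Let us fix the language. Manifolds are smooth, compact and oriented, corners are rounded when convenient, $I=[0,1]$ and $n\ge2$. We consider {\it yellow} $n$-manifolds $\Si$ whose boundary is divided into a red and a black part, meeting along a {\it seam}. The boundary of a cobordism $\Om$ consists of an incoming and an outgoing yellow manifold, a red part $r$ and a black part $b$. Any of these may be empty. A TFT is a symmetric monoidal functor $\Si\mapsto\Hi(\Si)$, $\Om\mapsto Z(\Om)$ to finite-dimensional complex vector spaces \cite{Ati}. Let $\bar\Om$ be $\Om$ with the opposite orientation, the same colours, and input and output exchanged. The TFT is {\it unitary} if it takes values in Hilbert spaces and $Z(\bar\Om)=Z(\Om)^\dagger$; this is the version used in \cite{Sev}.

A {\it sandwich} is a product $L\times I$ with red bottom $L\times0$ and black top $L\times1$, whose wall $\partial L\times I$ is red in the lower half and black in the upper half. Suppose that $\Om$ contains a copy of $L\times I$ away from the yellow part. Suppose also that this copy meets $\partial\Om$ in its top, its bottom and a part $L_0\times I$ of its wall, all coloured as in a sandwich. We may then remove it and paint the newly exposed wall in the same way. The TFT is {\it squeezing} if this never changes $Z(\Om)$. In particular, a sandwich has value 1.

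The simplest yellow manifolds are the {\it blocks}
$$B_j=D^j\times D^{n-j},\qquad\mbox{red on }S^{j-1}\times D^{n-j},\quad\mbox{black on }D^j\times S^{n-j-1}$$
(denoted $B^n_{j,n-j}$ in \cite{Sev}). We put $A_j=\Hi(B_j)$. Similarly, for $0\le j\le n+1$, let $z_j$ be the value of the ball $D^j\times D^{n+1-j}$ that is red on $S^{j-1}\times D^{n+1-j}$ and black elsewhere. Let $n=k+l$ with $k,l\ge1$. We call a squeezing TFT {\it pure of type} $(k,l)$ if $\Hi(S^n)$ and all $A_j$ with $j\ne k$ are one-dimensional. The abelian KW theories of \cite{Sev}, built from $H^k(\Om,r;G)$, are of this kind.

\begin{theorem}\label{main}
The assignment $Z\mapsto(A,t)=(A_k,z_{k+1})$ is a bijection between isomorphism classes of pure TFTs of type $(k,l)$ and isomorphism classes of pairs in which
\begin{itemize}
\item $A$ is a finite-dimensional semisimple Hopf algebra, cocommutative if $k\ge2$ and commutative if $l\ge2$;
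\item $t$ is a non-zero complex number.
\end{itemize}
Unitary pure TFTs, up to unitary isomorphism, correspond in the same way to such pairs with $A$ a finite quantum group and $t>0$.
\end{theorem}

We write $Z_{A,t}$ for the TFT of the pair $(A,t)$. The parameter $t$ is an Euler-characteristic term. Up to this term, the list is as follows ($G$ is a finite group).

\begin{center}
\begin{tabular}{|c|c|c|} \hline
{\em Type}&{\em Hopf algebra}&{\em TFT}\\ \hline\hline
$k=l=1$&any semisimple one&extends Kuperberg's invariant\\ \hline
$k=1$, $l\ge2$&functions on $G$&counts $G$-bundles trivialized over $r$\\ \hline
$k\ge2$, $l=1$&group algebra of $G$&the same, with colours exchanged\\ \hline
$k,l\ge2$&functions on an abelian $G$&counts $H^k(\Om,r;G)$\\ \hline
\end{tabular}
\end{center}

Conjecture 1 of \cite{Sev} concerns the unitary 3d squeezing TFTs with one-dimensional $A_0$ and $A_2$. Taken literally it needs two corrections, and there are no others.

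\begin{cor}\label{conj}
These TFTs are exactly the direct sums $Z_{A,t}\oplus W$, where $A$ is a finite quantum group, $t>0$, and $W$ is a unitary TFT (possibly zero) that vanishes on everything with red or black boundary. The TFT determines $A$, $t$ and $W$ up to isomorphism. In particular, finite quantum groups are in 1--1 correspondence with those of these TFTs that have one-dimensional $\Hi(S^2)$ and take the same value on the red ball and on the black ball.
\end{cor}

For S-duality the answer is negative. The first half of it needs no purity.

\begin{cor}\label{sdual}
Let $k,l\ge2$, for example $k=l=2$. In any squeezing TFT, $A_k$ is the Hopf algebra of functions on a finite abelian group $G$. If the TFT is pure of type $(k,l)$, it is the abelian KW theory of $G$, up to the parameter $t$.
\end{cor}

Several parts of this story are known. The passage from a TFT to a Hopf algebra has been developed by Dimofte and Niu \cite{DN} and, in great generality, by Johnson-Freyd and Reutter \cite{JFR}. The latter also announced Hopf algebras attached to handles in any dimension \cite{JF}, which anticipates our Theorem \ref{hopf}. In the opposite direction, Freed and Teleman \cite{FT} use semisimple Hopf algebras to obtain fully extended 3d theories with a complementary pair of boundary conditions. Our tensor networks, and their invariance in dimension 3, come from Kuperberg \cite{Kup}; see \cite{LN} for sutured manifolds. Heegaard diagrams with arcs are familiar from bordered sutured Floer theory \cite{Zar,MR}. A correspondence between Hopf algebra expressions and marked sutured 3-manifolds was announced by D.~Thurston and van der Veen \cite{Thu}. What we add is the classification itself, in all dimensions: a single block, with its operations, determines the whole unextended TFT, and we find exactly which blocks occur. We know of no earlier proof of this, even for $n=2$.

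The plan is simple. In \S2 squeezing turns a Heegaard diagram, of any dimension, into a tensor network. In \S3 we see that a pure TFT notices only the two middle layers of a handle decomposition, so that the network computes everything. In \S4 we use the network to construct the TFT, and in \S5 we return to duality.

\section{Diagrams and the quantum group of a block}

In this section $Z$ is any squeezing TFT, $n=k+l$ with $k,l\ge1$, $B=B_k$ and $A=A_k$. A {\it block cobordism} is a cobordism between disjoint unions of copies of $B$. Inputs are at the top and outputs at the bottom. We use the same symbol for the basic cobordisms and for their values.

All basic cobordisms are copies of $B\times I$, with the wall coloured like $\partial B$. For the coproduct $\De^{(q)}:A\map A^{\otimes q}$ the top is yellow. The bottom is red, except for $q$ yellow strips $d_i\times D^l$, where the $d_i$ are disjoint small discs in $D^k$ (numbered from left to right if $k=1$). For the product $\mu^{(p)}:A^{\otimes p}\map A$ the bottom is yellow, and the top is black except for $p$ yellow strips $D^k\times d'_i$. We put $\De=\De^{(2)}$, $\mu=\mu^{(2)}$, $\ep=\De^{(0)}$ and $1=\mu^{(0)}$. The antipode $S$ is the mapping cylinder of $\rho_k\times\rho_l$, where $\rho_j$ is a reflection of $D^j$. Finally, $\La\in A$ has red top and yellow bottom, and $\la:A\map\CC$ has yellow top and black bottom.

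Thus attaching $\ep$ or $\La$ paints a block red, and attaching $1$ or $\la$ paints it black. These four make sense for every $B_j$, $0\le j\le n$. Their pairings are two sandwiches and two of our balls:
\bq\label{four}\ep(1)=\la(\La)=1,\qquad\la(1)=z_j,\qquad\ep(\La)=z_{j+1}.\eq

A {\it diagram} $D$ is an $n$-manifold $L$ with two families of oriented submanifolds. The $\al$'s are disjoint $k$-spheres and properly embedded $k$-discs. The $\be$'s are disjoint $l$-spheres and properly embedded $l$-discs. The two families cross transversally, in the interior of $L$. They come with tubular neighbourhoods ({\it tubes}) $\al\times D^l$ and $D^k\times\be$, oriented as $L$.

A diagram defines a block cobordism $\Om_D$. Start with the sandwich $L\times I$. On the top, attach a handle $D^{k+1}\times D^l$ along the tube of each $\al$-sphere and paint it black. On the bottom, attach $D^k\times D^{l+1}$ along the tube of each $\be$-sphere and paint it red. The inputs are the tubes of the $\al$-discs on the top, and the outputs are the tubes of the $\be$-discs on the bottom. On the wall, the seam is pushed up to the ends of the $\al$-discs and down to the ends of the $\be$-discs.

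A diagram also defines a linear map $\li D\ri$, its {\it network}. Each $\al$-disc carries an input, and each $\al$-sphere carries $\La$. This element is distributed by $\De^{(q)}$ over the $q$ crossings of that $\al$. At each negative crossing we apply $S$. Then we multiply the factors lying on each $\be$. On a $\be$-disc the result is an output, and on a $\be$-sphere we apply $\la$ to it. Along a curve, the crossings are taken in the order given by its orientation, from any starting point if the curve is closed.

We shall use one observation twice. Let $P\cup Q$ be a plumbing of two $n$-manifolds along blocks $D^k\times D^l$, where $P$ continues across $S^{k-1}\times D^l$ and $Q$ across $D^k\times S^{l-1}$. Then
\bq\label{storey}P\times[{\textstyle\frac12},1]\ \cup\ Q\times[0,{\textstyle\frac12}]\ \cong\ (P\cup Q)\times I.\eq
Indeed, the left side is the region between the graphs of two step functions, so it is enough to smooth the steps and rescale vertically. The steps in the ceiling, which lie over $D^k\times S^{l-1}$, become part of the top. The steps in the floor, which lie over $S^{k-1}\times D^l$, become part of the bottom.

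\begin{lemma}\label{net}
$Z(\Om_D)=\li D\ri$.
\end{lemma}
\pf After an isotopy, the union $P$ of the $\al$-tubes meets the union $Q$ of the $\be$-tubes in one block for each crossing. This block is a strip $d\times D^l$ of an $\al$-tube and a strip $D^k\times d'$ of a $\be$-tube. Its two parametrizations differ by an element of $O(k)\times O(l)$, and both determinants equal the sign of the crossing. So the difference is isotopic to the identity or to $\rho_k\times\rho_l$.

Remove the sandwich lying over the complement of a small neighbourhood of $P\cup Q$. Apply (\ref{storey}) to what remains of $L\times I$, and cut at height $\frac12$ along the crossing blocks. An $\al$-disc with $q$ crossings gives the cobordism $\De^{(q)}$. An $\al$-sphere with its handle gives $D^{k+1}\times D^l$ with $q$ yellow strips. Cutting this along a block that separates the strips from a red cap, we see that it is $\De^{(q)}\circ\La$. In the same way the $\be$'s give $\mu^{(p)}$ and $\la\circ\mu^{(p)}$, q.e.d.

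\medskip
We need the following facts about a finite-dimensional complex Hopf algebra $A$ and its dual $\ti A$ \cite{LR}. The conditions ``$S^2=1$'', ``$A$ is semisimple'' and ``$\ti A$ is semisimple'' are equivalent. When they hold, the integrals on $A$ are the multiples of the regular character of $A$, and the integrals in $A$ are the multiples of the regular character of $\ti A$. They are two-sided and $S$-invariant, and they satisfy $\ep(\La)\la(1)=\la(\La)\dim A$.

\begin{theorem}\label{hopf}
In any squeezing TFT, $A$ is a semisimple Hopf algebra with integrals $\La$ and $\la$, and $z_kz_{k+1}=\dim A$. It is cocommutative if $k\ge2$ and commutative if $l\ge2$. If the TFT is unitary, then $A$ is a finite quantum group, its inner product is $\li x,y\ri=\la(x^*y)$, and $z_{k+1}>0$.
\end{theorem}
\pf Isotopies of the small discs show that $\De$ is coassociative with counit $\ep$, that $\De^{(q)}$ is its iterate, and that it is cocommutative if $k\ge2$. The same goes for $\mu$.

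Take $L=B$ with $p$ parallel $\al$-discs $D^k\times{\rm pt}$ and $q$ parallel $\be$-discs ${\rm pt}\times D^l$. Cutting $\Om_D$ at half height shows that it is $\De^{(q)}\circ\mu^{(p)}$. For $p,q\in\{0,2\}$, Lemma \ref{net} now gives the four bialgebra axioms.

Next take a ball with an $\al$-disc and a $\be$-disc that are disjoint. The network is $x\mapsto\ep(x)1$. Push a finger of $\al$ through $\be$; this does not change $\Om_D$. We get two crossings of opposite signs. They can be arranged to come in the same order on both discs, the first one having either sign. Hence $S(x_{(1)})x_{(2)}=x_{(1)}S(x_{(2)})=\ep(x)1$. Obviously $S^2=1$, so $A$ is a semisimple Hopf algebra.

The cobordism $\la\circ\mu$ is $D^k\times D^{l+1}$ with two yellow strips. This is the cylinder over $B$ with both ends incoming, one of them parametrized through $\rho=1\times\rho_l$. Therefore the form $(x,y)=\la(xy)$ is symmetric and non-degenerate. Painting one end red, we find $(x,\La)=\ep(x)$. Then $(x,y\La)=\ep(xy)=(x,\ep(y)\La)$, so $\La$ is an integral. The same argument in $\ti A$, with the cylinder $\De\circ\La$, shows that $\la$ is an integral. The relation $z_kz_{k+1}=\dim A$ follows from (\ref{four}).

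Finally, let $Z$ be unitary. Define an antilinear map $*$ by $(x^*,y)=\li x,y\ri$. The bar of the cylinder $\la\circ\mu$ is the inverse copairing. So the matrix $M$ of $(\,,)$ in an orthonormal basis satisfies $M\bar M=1$, which says that $*$ is an involution. For any linear map $T$ between tensor powers of $A$, the transpose of $T^\dagger$ with respect to $(\,,)$ is $*T*$.

For a block cobordism $\Om$, let $\Om^*$ be its mirror image: reverse the orientation and reparametrize all yellow blocks by $\rho$. This is $\bar\Om$ with all its ends bent round by the two cylinders, i.e.\ the transpose of $\bar\Om$. Hence
\bq\label{mirror}Z(\Om^*)=*\,Z(\Om)\,*.\eq
The mirror image of $\De$ is $\De$, and that of $\mu$ is the opposite product. So $A$ is a Hopf $*$-algebra. Its regular representation is a faithful $*$-representation, because $\li ax,y\ri=\la(x^*a^*y)=\li x,a^*y\ri$. Thus $A$ is a $C^*$-algebra. Also $z_k=\li1,1\ri>0$, whence $z_{k+1}>0$, q.e.d.

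\medskip
For $n=2$ the unitary statement is Theorem 4 of \cite{Sev}.

\section{The block determines the TFT}

From now on $Z$ is pure of type $(k,l)$, and $t=z_{k+1}$. In a one-dimensional $A_j$ we have $\ep(\La)\la(1)=\ep(1)\la(\La)$. So (\ref{four}) and Theorem \ref{hopf} give
\bq\label{zs}z_{k+1}=t,\qquad z_k=\frac{\dim A}{t},\qquad z_jz_{j+1}=1\quad(j\ne k).\eq
All the $z_j$ are therefore non-zero and determined by $(A,t)$. In $A_0$ we have $\La=z_1\cdot1$. This means that painting a small red spot in the black region multiplies $Z$ by $z_1$.

To cut manifolds along blocks we use the following construction.

\begin{lemma}\label{thin}
Let $\Si$ be obtained from a collar $F\times I$ of its red boundary $F\times0$ by attaching $m$ handles of the same index $j$, $0<j<n$. Then one can remove a sandwich from $\Si\times[-1,1]$, symmetrically with respect to the middle level, so that the middle level becomes $m$ copies of $B_j$.
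\end{lemma}
\pf Let $F^\circ$ be $F$ without the attaching regions. Remove $(F^\circ\times[-\delta,\delta])\times I$. What is left of the middle level consists of the handles, each prolonged through the collar down to $F\times0$. These are copies of $B_j$, q.e.d.

\medskip
An {\it idle handle of index} $j$ is one of the following:
\begin{itemize}
\item for $j\ge k+2$, a $j$-handle attached to the black region and painted black;
\item for $j\le k-1$, an $(n+1-j)$-handle attached to the red region and painted red.
\end{itemize}
In a handle decomposition starting from $r$, both kinds have index $j$.

\begin{lemma}\label{idle}
Attaching an idle handle of index $j$ multiplies $Z$ by $z_j$.
\end{lemma}
\pf By the symmetry between the colours we may suppose that $j\ge k+2$. Consider the attaching region $T=S^{j-1}\times D^{n+1-j}$ as a yellow manifold with black boundary.

We claim that $\dim\Hi(T)\le1$. For $j=n+1$ this is part of purity. For $j\le n$, paint a red spot on the wall of the cylinder over $T$; its value becomes $z_1\cdot{\rm id}$. A level through the spot is $T$ with a red disc on its boundary, i.e.\ a collar of this disc with one $(j-1)$-handle. By Lemma \ref{thin}, $z_1\cdot{\rm id}$ factors through $A_{j-1}$. This space is one-dimensional since $j-1>k$, and the claim follows.

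Now compare two fillings of $T$: painting it black, and attaching the handle. On the top of the sandwich over $T$ they give $1$ and $z_j$ respectively. As $\dim\Hi(T)\le1$, the second vector is $z_j$ times the first, q.e.d.

\medskip
Let $\Om$ be any block cobordism. Paint its inputs black and its outputs red. It becomes a cobordism from $r$ to $b$, which is a product along the seam. The inputs are remembered as tubes of proper $k$-discs in $b$, and the outputs as tubes of proper $l$-discs in $r$. Choose a handle decomposition of $(\Om,r)$, ordered by index, with $c_j$ handles of index $j$. Let $L$ be the level between the $k$-handles and the $(k+1)$-handles.

The belt sphere of a $j$-handle has dimension $n-j$. So for $j>k$ the $k$-discs miss it after an isotopy, and they can be pushed down to $L$. Likewise the $l$-discs can be pushed up to $L$. Add the attaching spheres of the $(k+1)$-handles and the belt spheres of the $k$-handles. We get a diagram $D$, and $\Om$ is $\Om_D$ with idle handles attached. Let us call this a {\it presentation} of $\Om$. Lemmas \ref{net} and \ref{idle} give our main formula
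\bq\label{formula}Z(\Om)=\li D\ri\prod_{j\ne k,\,k+1}z_j^{c_j}.\eq

It remains to deal with yellow manifolds other than blocks.

\begin{lemma}\label{slice}
Choose a handle decomposition of a yellow manifold $\Si$ relative to its red boundary, ordered by index, with $m_j$ handles of index $j$. There is a cobordism $\iota$ from $\Si$ to $m_k$ copies of $B$ such that $\bar\iota\circ\iota$ is turned into the cylinder over $\Si$ by adding a sandwich and attaching idle handles. Consequently
\bq\label{retract}Z(\bar\iota\circ\iota)=\kappa\cdot{\rm id},\qquad\kappa^{-1}=\prod_{j<k}z_j^{m_j}\prod_{j>k}z_{j+1}^{m_j}.\eq
\end{lemma}
\pf Write $\Si=R\cup\Si'\cup K$. Here $R$ is a collar of the red boundary together with the handles of index $<k$. The part $\Si'$ is a collar of the frontier of $R$ together with the $k$-handles. The part $K$ consists of the remaining handles and a collar of the black boundary. We place the seam in $\Si'$.

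From $\Si\times[-1,1]$ remove $R\times(-\delta,\delta)$ and paint the exposed boundary red. Remove also $K\times(-\delta,\delta)$ and paint the exposed boundary black. Then apply Lemma \ref{thin} to $\Si'\times[-\delta,\delta]$. The result is symmetric, and its middle level consists of $m_k$ copies of $B$. So it has the form $\bar\iota\circ\iota$.

To go back, first restore the sandwich. Then restore $h\times[-\delta,\delta]$ for the handles $h=D^j\times D^{n-j}$ of $R$, from the last to the first. Each piece is attached to the red region along $D^j\times\partial(D^{n-j}\times[-\delta,\delta])$, so it is an idle handle of index $j$. Next restore the handles of $K$, from the first to the last. Each piece is attached to the black region along $\partial(D^j\times[-\delta,\delta])\times D^{n-j}$, so it is an idle handle of index $j+1$. Restoring the two collars does not change the diffeomorphism type, q.e.d.

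\medskip
Now let $Z$ and $Z'$ be pure TFTs with the same $t$, and let $\phi:A\map A'$ be an isomorphism of their Hopf algebras. It preserves the integrals, since they are normalized by $\ep(\La)=t$ and $\la(\La)=1$. By (\ref{zs}) and (\ref{formula}), the tensor powers of $\phi$ (also denoted $\phi$) intertwine $Z$ and $Z'$ on all block cobordisms. For any $\Si$ put
$$\phi_\Si=\kappa^{-1}Z'(\bar\iota)\,\phi\,Z(\iota).$$
If $\Om$ goes from $\Si_1$ to $\Si_2$, then $\iota_2\Om\bar\iota_1$ is a block cobordism. Using (\ref{retract}) twice, we find
\begin{eqnarray*}
Z'(\Om)\phi_{\Si_1}&=&(\kappa_1\kappa_2)^{-1}Z'(\bar\iota_2)\,Z'(\iota_2\Om\bar\iota_1)\,\phi\,Z(\iota_1)\\
&=&(\kappa_1\kappa_2)^{-1}Z'(\bar\iota_2)\,\phi\,Z(\iota_2\Om\bar\iota_1)\,Z(\iota_1)\ =\ \phi_{\Si_2}Z(\Om).
\end{eqnarray*}
Taking a cylinder for $\Om$, we see that $\phi_\Si$ is independent of the choices. Hence it is compatible with disjoint unions. Its inverse is $(\phi^{-1})_\Si$, again by (\ref{retract}).

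If the TFTs are unitary and $\phi$ is a $*$-isomorphism, then $\phi$ is unitary and $\kappa>0$. So $\phi_\Si^\dagger=(\phi^{-1})_\Si$, and $\phi_\Si$ is unitary. Conversely, a (unitary) isomorphism of TFTs clearly preserves $t$ and the Hopf ($*$-)structure. We have obtained

\begin{theorem}\label{unique}
Two pure TFTs of type $(k,l)$ are isomorphic if and only if their pairs $(A,t)$ are isomorphic. The same holds for unitary TFTs, with $*$-isomorphisms.
\end{theorem}

\section{Every quantum group appears}

Let $(A,t)$ be a pair as in Theorem \ref{main}. Choose the integrals with $\ep(\La)=t$ and $\la(\La)=1$, and define the numbers $z_j$ by (\ref{zs}). For a block cobordism $\Om$ with a presentation, let $N(\Om)$ be the right side of (\ref{formula}).

We shall use Cerf's theorem \cite{Cerf}, in the form of \cite[Theorem 4.2.12]{GS}. It says that two handle decompositions of $(\Om,r)$, ordered by index, are connected by isotopies within levels, handle slides, and creations and cancellations of complementary pairs of handles.

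\begin{lemma}\label{inv}
$N(\Om)$ does not depend on the presentation.
\end{lemma}
\pf First, the network of a diagram is unambiguous. By our assumption on $A$, the order of crossings matters only along curves. The starting point on a circle is irrelevant, because $\la$ is a trace on $A$ and $\La$ is a trace on $\ti A$. Reversing a sphere changes the signs of its crossings and, on a circle, their order. This has no effect, because $S$ is an involution that reverses products and coproducts and fixes $\La$ and $\la$.

Idle handles can be ordered by index without changing $D$. So a presentation amounts to an ordered handle decomposition together with a position of the discs. We apply Cerf's theorem and carry the discs along, keeping them away from the small balls where pairs are created. In a generic isotopy, a $k$-disc misses the belt spheres of handles of index $>k+1$. It crosses those of $(k+1)$-handles at finitely many moments, and each of these is a slide of an $\al$-disc over an $\al$-sphere. The $l$-discs behave dually. Isotopies and slides of idle handles do not otherwise affect $D$. Three moves are left to check.

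{\it Isotopy of one family with respect to the other.} It creates or cancels two crossings of opposite signs. They are neighbours along $\al$ if $k=1$, and along $\be$ if $l=1$. Together they contribute one of
$$x_{(1)}S(x_{(2)}),\quad S(x_{(1)})x_{(2)},\quad x_{(2)}S(x_{(1)}),\quad S(x_{(2)})x_{(1)}.$$
Since $S^2=1$, all of these equal $\ep(x)1$.

{\it A slide of a sphere or disc $\al$ over a sphere $\al'$.} By the previous move we may assume that the band misses the $\be$'s. The new $\al$ runs along a parallel copy $\al''$ of $\al'$. Orient $\al'$ like $\al''$, and count its crossings from the band. Let $y$ be the tensor factor of the element carried by $\al$ that is distributed over $\al''$.

Every crossing on $\al'$ now has a neighbour on $\al''$. If $l=1$, then $\al''$ lies on a fixed side of $\al'$. So a $\be$ meets the two in one order at positive crossings and in the other order at negative ones. If $l\ge2$, the order does not matter. Hence the $i$-th pair contributes $y_{(i)}\La_{(i)}$ if it is positive, and $S(\La_{(i)})S(y_{(i)})=S(y_{(i)}\La_{(i)})$ if it is negative (or the same with $y$ and $\La$ exchanged throughout). Thus $\al'$ behaves as if it carried $y\La=\La y=\ep(y)\La$, and we recover the old network. For slides of $\be$'s we make the same computation in $\ti A$.

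{\it Creation of handles of indices $j$ and $j+1$.} For $j=k$ we get two new spheres that cross once and meet nothing else; the factor is $\la(\La)=1$. For $j=k+1$ we get an $\al$-sphere without crossings and an idle handle; the factor is $\ep(\La)z_{k+2}=1$. For $j=k-1$ the factor is $z_{k-1}\la(1)=1$. In the remaining cases it is $z_jz_{j+1}=1$, q.e.d.

\begin{lemma}\label{functor}
$N$ is a symmetric monoidal functor on block cobordisms. It is unchanged by removing a sandwich, and an idle handle of index $j$ multiplies it by $z_j$.
\end{lemma}
\pf The cylinder over $B$ is presented by $L=B$ with one $\al$-disc and one $\be$-disc crossing once, positively. Its network is the identity. Disjoint unions and permutations are clear, and so is the claim about idle handles. If a sandwich is removed, choose a presentation of what remains and extend it as a product over the sandwich. This only enlarges $L$, so $N$ is unchanged.

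Consider now a composition $\Om_2\circ\Om_1$. The idle handles of the two factors simply add up, so we may suppose that $\Om_i=\Om_{D_i}$. Plumb $L_1$ with $L_2$, identifying the tube of each $\be$-disc of $D_1$ with the tube of the corresponding $\al$-disc of $D_2$. Erase these discs and keep all the other $\al$'s and $\be$'s. By (\ref{storey}), the resulting diagram $D$ presents $\Om_2\circ\Om_1$.

Look at one plumbing block. Suppose that the erased $\be$-disc had $p$ crossings, with signs $\sigma_i$, and the erased $\al$-disc had $q$ crossings, with signs $\tau_j$. In $D$ they are replaced by a $p\times q$ grid of crossings with signs $\sigma_i\tau_j$. The $i$-th $\al$ runs through the block with orientation $\sigma_i$, and the $j$-th $\be$ with orientation $\tau_j$. If all signs are positive, the network of the grid is $\De^{(q)}\circ\mu^{(p)}$, by the bialgebra axioms. Reversing one strand amounts to applying $S$ to its input or output, since $S$ is an involution reversing products and coproducts. So the grid computes precisely what the two erased discs compute in $\li D_2\ri\circ\li D_1\ri$, q.e.d.

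\medskip
To extend $N$ to all yellow manifolds, choose $\iota$ and $\kappa$ as in Lemma \ref{slice} for each connected $\Si$, taking the cylinder if $\Si=B$. For disconnected $\Si$ take disjoint unions and products. The geometric part of Lemma \ref{slice}, together with Lemma \ref{functor}, gives
\bq\label{insert}N(Y\bar\iota\iota X)=\kappa\,N(YX)\eq
for all cobordisms $X$ from blocks to $\Si$ and $Y$ from $\Si$ to blocks. In particular, $e_\Si=\kappa^{-1}N(\iota\bar\iota)$ is an idempotent. We define
$$\Hi(\Si)={\rm im}\,e_\Si,\qquad Z(\Om)=\kappa_1^{-1}N(\iota_2\Om\bar\iota_1)\quad\mbox{for $\Om$ from $\Si_1$ to $\Si_2$.}$$
By (\ref{insert}), $Z$ respects composition, and it sends the cylinder over $\Si$ to $e_\Si$. It is symmetric monoidal and squeezing because $N$ is.

No $\Hi(\Si)$ is zero, since the sandwich over $\Si$ has value 1 and factors through $\Hi(\Si)$. The sphere $S^n$ and the blocks $B_j$ with $j\ne k$ have decompositions without $k$-handles. So their spaces are one-dimensional, and $Z$ is pure. The product and coproduct of $B$ are presented by $2\times1$ and $1\times2$ grids, so its Hopf algebra is $A$. The ball defining $z_{k+1}$ is presented by $L=S^k\times D^l$ with a single $\al$-sphere, so its value is $t$.

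Suppose finally that $A$ is a finite quantum group and $t>0$. Then $\la$ is $t^{-1}$ times the regular character, so $\li x,y\ri=\la(x^*y)$ is an inner product. We have $\La^*=\La$, the involution commutes with $S$, and all $z_j$ are positive. A diagram of the mirror image $\Om^*$ is obtained by reversing the orientations of $L$ and of all $\be$'s. This keeps the signs of the crossings and reverses the products. So $N$ satisfies (\ref{mirror}). Transposing, we get $N(\bar\Om)=N(\Om)^\dagger$. Give $\Hi(\Si)$ the inner product induced from the tensor power of $A$, divided by $\kappa$. For $x\in\Hi(\Si_1)$ and $y\in\Hi(\Si_2)$, both $\li Z(\Om)x,y\ri$ and $\li x,Z(\bar\Om)y\ri$ are then equal to
$$(\kappa_1\kappa_2)^{-1}\li N(\iota_2\Om\bar\iota_1)x,y\ri,$$
where the last bracket is taken in the tensor power of $A$. Thus $Z$ is unitary, and it induces the given involution on $A$. This proves

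\begin{theorem}\label{exist}
Every pair $(A,t)$ listed in Theorem \ref{main} comes from a pure TFT. If $A$ is a finite quantum group and $t>0$, it comes from a unitary one.
\end{theorem}

Theorems \ref{hopf}, \ref{unique} and \ref{exist} together give Theorem \ref{main}.

\section{Back to duality}

Let us identify the theories we have found. For a manifold without yellow boundary, (\ref{formula}) shows that replacing $t$ by $st$ multiplies $Z(\Om)$ by $s^{(-1)^{k+1}\chi(\Om,r)}$. This is the promised Euler term.

A commutative semisimple Hopf algebra is the algebra $\CC^G$ of functions on a finite group. Take $t=1$, so that $\La$ is the delta function at the unit and $\la$ is the sum over $G$. Then $\li D\ri$ counts the $G$-valued cellular $k$-cocycles of $(\Om,r)$. The idle handles contribute $|G|^{-c_{k-1}+c_{k-2}-\cdots}$. For $k=1$ we get the number of $G$-bundles trivialized over $r$, weighted by automorphisms as in \cite{FQ}. For abelian $G$ we get
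$$\frac{|H^k(\Om,r;G)|\,|H^{k-2}(\Om,r;G)|\cdots}{|H^{k-1}(\Om,r;G)|\,|H^{k-3}(\Om,r;G)|\cdots}\,.$$
The abelian KW theory of \cite[\S2]{Sev} is pure, with $A=\CC^G$ and $t=1$, so it is isomorphic to $Z_{\CC^G,1}$. If $k,l\ge2$, Theorem \ref{hopf} forces $A=\CC^G$ with $G$ abelian in any squeezing TFT. Corollary \ref{sdual} follows.

The duality itself is the exchange of red and black. It turns $Z_{A,t}$ of type $(k,l)$ into $Z_{\ti A,\,\dim A/t}$ of type $(l,k)$. To see this, identify the recoloured $B_l$ with the oppositely oriented $B_k$ by exchanging the two factors. If $kl$ is even, also reflect a factor of even dimension. The state space becomes $\ti A$. The recoloured product and coproduct become the transposes of $\De$ and $\mu$, and $z_{l+1}$ becomes $z_k$. Now apply Theorem \ref{unique}. The normalization $t=\sqrt{\dim A}$ is thus preserved by duality.

\medskip
\noindent{\it Proof of Corollary \ref{conj}.} Let $Z$ be a unitary squeezing TFT with $n=2$ and $\dim A_0=\dim A_2=1$. We use the standard direct sum decomposition \cite{Saw}. A ball with two holes makes $\Hi(S^2)$ a commutative algebra. It is a $C^*$-algebra, by the argument used in Theorem \ref{hopf}. For a minimal projection $e$, define $Z_e(\Om)$ by removing a small ball from each component of $\Om$ and inserting $e$. Such balls can be moved and merged within a component. Hence $Z_e$ is a unitary TFT with $\Hi_e(S^2)=\CC e$, and $Z=\bigoplus_eZ_e$ on connected manifolds.

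Exactly one projection, say $e_0$, has $\Hi_e(B_0)\ne0$. A cobordism with a black point can be cut along a small copy of $B_0$, so the other summands vanish on it. The sandwich over a disc therefore has value 1 in $Z_{e_0}$. It can be cut along $B_2$, so $\Hi_{e_0}(B_2)$ is the whole of $A_2$. Hence the other summands also vanish on every cobordism with a red point. Call their sum $W$.

Every component involved in a squeezing has coloured boundary, both before and after. So $Z_{e_0}\oplus W$ is squeezing if and only if $Z_{e_0}$ is, whatever $W$ may be. Thus $Z_{e_0}$ is pure, and it equals $Z_{A,t}$ by Theorem \ref{main}. The decomposition is canonical, and every triple $(A,t,W)$ occurs.

We have $\dim\Hi(S^2)=1$ exactly when $W=0$. By (\ref{zs}), the red ball then has value $z_3=1/t$ and the black ball has value $z_0=t/\dim A$. They agree exactly when $t=\sqrt{\dim A}$, q.e.d.

\section{Conclusion: Several degrees at once?}

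In dimension 3 there is room for only one quantum group, and it describes the theory. In dimension $n+1$, Theorem \ref{hopf} gives a sequence $A_1,\dots,A_{n-1}$. For $n\ge3$ these are ordinary groups, and only the two at the ends can be non-abelian. Each of them computes the TFT on all diagrams of its own type (Lemma \ref{net}).

We have not classified the theories in which several of these groups are non-trivial, and the groups alone will not do it. Take \v Severa's gauge theory of a factorized group \cite[\S2]{Sev} with $n=3$. Factorize $\mathbb{Z}/6$ and $S_3$ into a red $\mathbb{Z}/2$ and a black $\mathbb{Z}/3$. In both cases $A_1$ and $A_2$ come from the groups of order 3 and 2. Yet $\dim\Hi(S^1\times S^2)$ is the number of conjugacy classes, which is 6 in one theory and 3 in the other.

D\'ecoppet and Yu \cite{DY} showed that fusion 2-categories with a fiber 2-functor come from factorized groups with a 4-cocycle. It is natural to expect the same data to describe the 4d squeezing TFTs with one-dimensional $A_0$, $A_3$ and $\Hi(S^3)$. We have no proof of this. Nor have we touched Hopf algebras with $S^2\ne1$, which presumably require framings.

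A non-abelian S-duality of the squeezing kind can therefore come only from the interplay of the abelian group $A_2$ with the other degrees. Which interplays are possible?

\end{document}
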